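\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\A{\mathbb{A}}
\def\GL{\mathrm{GL}}
\def\SO{\mathrm{SO}}
\def\Sp{\mathrm{Sp}}
\def\Tr{\operatorname{Tr}}
\def\tr{\operatorname{tr}}
\def\vol{\operatorname{vol}}
\def\diag{\operatorname{diag}}
\def\uk{{\underline{k}}}
\def\ul{{\underline{l}}}
\def\um{{\underline{m}}}
\def\cC{{\mathcal C}}
\def\cH{{\mathcal H}}
\def\cI{{\mathcal I}}
\def\cL{{\mathcal L}}
\def\cO{{\mathcal O}}
\def\ve{\varepsilon}
\def\la{\langle}
\def\ra{\rangle}

\begin{document}
\title[Sharp equidistribution for Siegel cusp forms]
{Equidistribution of holomorphic Siegel cusp forms: sharp exponents and uniform estimates}
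\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kim, Wakatsuki and Yamauchi proved Plancherel equidistribution for Siegel cusp forms of degree $n$, fixed weight and large principal level $N$, with unspecified exponents in the error term. We determine the optimal exponents and the second term of the asymptotic formula. For Hecke operators of denominator $D$, their condition $N\gg D^{2n}$ is replaced by $N>2D$, which is optimal up to the constant. We also prove an estimate of Eichler--Selberg type that holds for all principal levels and all unramified Hecke operators, uniformly in the weight. With one more error term, the results extend to every holomorphic discrete series.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Serre \cite{Se} and Conrey, Duke and Farmer \cite{CDF} deduced from the Eichler--Selberg formula that Hecke eigenvalues of elliptic cusp forms follow the Plancherel measure. Shin \cite{Shin} and Shin and Templier \cite{ST} extended this to reductive groups, for families containing a whole discrete $L$-packet at infinity. Dalal \cite{Da} isolated one member of the packet, for fixed level and weights moving away from the walls. Holomorphic Siegel cusp forms were treated by Kim, Wakatsuki and Yamauchi, in degree two in \cite{KWY1} and in the level aspect for any degree in \cite{KWY}. Our purpose is to sharpen the main theorem of \cite{KWY} and to remove its restrictions. We begin with the notation.

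Let $G=\Sp(2n)$ with $n\ge2$. Give $K=G(\widehat\Z)$ volume one, and let $K(N)\subset K$ and $\Gamma(N)\subset G(\Z)$ be the principal congruence subgroups. For $\uk=(k_1,\dots,k_n)$ with $k_1\ge\dots\ge k_n\ge n+1$, let $\sigma_\uk$ be the holomorphic discrete series of lowest weight $\uk$, and $d_\uk$ its formal degree. Its Harish-Chandra parameter is $\ul=(l_i)$, where $l_i=k_i-i$. Let $S_\uk(\Gamma(N))$ be the space of cusp forms of weight $\uk$. When $N\le2$ we assume that $\sum k_i$ is even, since otherwise this space is zero. Put
\[
d(\ul)=\prod_il_i\prod_{i<j}(l_i^2-l_j^2),
\]
\[
V=|\Gamma(N)\cap\{\pm1\}|\,\vol(G(\Q)\backslash G(\A))\,d_\uk\,[K:K(N)]\asymp N^{2n^2+n}d(\ul).
\]
For $h$ in the spherical Hecke algebra away from $N$, with Hecke operator $T_h$, the automorphic counting measure is given by
\[
\widehat\mu_{\uk,N}(\widehat h)=V^{-1}\Tr\bigl(T_h|S_\uk(\Gamma(N))\bigr).
\]
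The Plancherel measure gives $\widehat\mu^{\rm pl}(\widehat h)=h(1)$.

For $\um=(m_1,\dots,m_n)$ with $m_n|\cdots|m_1$ and $(m_1,N)=1$, let $h_\um$ be the characteristic function of the double coset of $\diag(m_1,\dots,m_n,m_1^{-1},\dots,m_n^{-1})$. For $D$ prime to $N$, let $\cH_D$ be the span of the $h_\um$ with $m_1|D$. Theorem 1.1 of \cite{KWY} says the following. Fix $\uk$ with $k_n>n+1$, and let $D=N_1^\kappa$ with $N_1$ square free. Then for $h\in\cH_D$ with $|h|\le1$,
\begin{equation}\label{old}
\widehat\mu_{\uk,N}(\widehat h)=h(1)+O(N_1^{a\kappa+b}N^{-n})\qquad\text{if }N\ge c_0D^{2n},
\end{equation}
with unspecified constants $a,b,c_0$.

Throughout this paper, implied constants depend only on $n$ and, where it appears, on $\ve>0$. Let $\tau$ be the divisor function. Put $a_n=n$ for even $n$, and $a_n=2n-1$ for odd $n$.

\begin{thm}\label{main1}
Let $k_n>n+1$, $(D,N)=1$ and $N>2D$. For $h\in\cH_D$ with $|h|\le1$,
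\[
\widehat\mu_{\uk,N}(\widehat h)=h(1)+c(\ul)\frac{\Lambda(h)}{N^{a_n}}
+O\left(\frac{\tau(D)^A}{l_1\cdots l_n}\Bigl(\frac DN\Bigr)^{a_n+1}\right).
\]
Here $A$ depends only on $n$, and $\Lambda$ is an explicit positive linear form, independent of $\uk$ and $N$. It satisfies $|\Lambda(h)|\le D^{a_n}$, with equality for $h=\sum_{m_1|D}h_\um$. The constant $c(\ul)$ is non-zero and is $O((l_1\cdots l_n)^{-1})$. For even $n$, the product $|c(\ul)|\,l_1\cdots l_n$ depends only on $n$.
\end{thm}

Thus the error in \eqref{old} is $O((N_1^\kappa/N)^{a_n})$, and the exponents of $N_1^\kappa$ and $N$ are optimal. For even $n$ the dependence on the weight is optimal as well. The range is optimal up to the factor $2$: if $\uk$ is fixed, $D$ is prime and $N/D$ stays near a large constant, the error does not tend to zero. For $h=1$, the expansion in $N$ is contained in Wakatsuki's dimension formula \cite{Wak}. For fixed $h$ and large $N$, an expansion in terms of Shintani zeta values is given in \cite[Theorem 3.7]{KWY}.

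For larger Hecke operators the natural scale is
\[
R=m_1^nm_2^{n-1}\cdots m_n.
\]
The degree of $h_\um$ is $R^{2+o(1)}$, and its eigenvalues on tempered representations are $O(R^{1+\ve})$. Our second theorem imposes no size condition on $\um$, $N$ and $\uk$. Put
\[
\Delta=d(\ul)^{1/(2n-1)},\qquad
Q=\begin{cases}N^nl_1\cdots l_n&(N\ge3),\\ l_1\cdots l_{n-1}&(N\le2).\end{cases}
\]
We have $\Delta\gg k_1$ by Lemma \ref{roots}.

\begin{thm}\label{main2}
Let $k_n>n+1$. For every $N\ge1$ and every $\um$ with $(m_1,N)=1$,
\begin{align}
\widehat\mu_{\uk,N}(\widehat h_\um)-h_\um(1)&\ll R^{1+\ve}\left(\frac1{N^n\Delta}+\frac RV\right),\label{ES}\\
\widehat\mu_{\uk,N}(\widehat h_\um)-h_\um(1)&\ll R^{2+\ve}Q^{-1}.\label{ES2}
\end{align}
\end{thm}

So the trace is smaller by a power than the bound coming from temperedness as long as $1<R\le V^{1-\ve}$. The full saving $N^{-n}$, which is optimal for even $n$, persists up to $R=N^{2n^2}$. For $\um=(m,1,\dots,1)$ this is the range $m\le N^{2n}$, whereas \eqref{old} requires $m\ll N^{1/2n}$. For fixed level and scalar weight $k$, an error term $O(\|h\|_1k^{-n/2+\ve})$ due to Sugiyama, Tsuzuki and Wakatsuki is announced in \cite[Theorem 3.5]{KWY2}. For $\Gamma(N)$ with $N\ge3$, the estimate \eqref{ES2} saves $k^{-n}$.

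The remaining holomorphic discrete series have $k_n=n+1$. They are excluded in \cite{KWY}; their pseudo-coefficients also detect non-tempered representations.

\begin{thm}\label{main3}
Let $k_n=n+1$. Then Theorem \ref{main1} holds with the additional error $O(D^{(n+1)^2/2}V^{-1/n+\ve})$, and Theorem \ref{main2} holds with the additional error
\[
O\bigl(R^{1+\ve}V^\ve\bigl((R/V)^{1/n}+R/V\bigr)\bigr).
\]
\end{thm}

Since $V^{1/n}\gg N^{2n+1}$, it follows that \eqref{old} holds for these weights too, with $a=n$ and $b=0$. We also obtain the vertical Sato--Tate theorem with no regularity assumption.

\begin{cor}\label{vst}
Fix a prime $p$. Let $(\uk,N)$ run through any sequence with $k_n\ge n+1$, $p\nmid N$ and $k_1+N\to\infty$. Then the Satake parameters at $p$ of a Hecke eigenbasis of $S_\uk(\Gamma(N))$ are equidistributed for the Plancherel measure.
\end{cor}

We do not claim that the term $R/V$ or the factor $\Delta$ in \eqref{ES} is optimal, and we have not been able to remove the additional errors in Theorem \ref{main3}.

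Our method differs from that of \cite{KWY}, where the hypothesis on $N$ eliminates the non-unipotent classes and the unipotent ones are evaluated by zeta functions. There are three steps.
\begin{itemize}
\item Following Ferrari \cite{Fe} and Dalal \cite{Da}, we write the trace in terms of Arthur's $L^2$-Lefschetz numbers for iterated endoscopic groups. The growth of the number of these groups with $N$ is the obstacle mentioned in \cite{Da} and \cite{KWY}. For principal level only split groups contribute, by the argument of \cite[Proposition 7.5]{Ko}.
\item We bound all semisimple orbital integrals with the correct power of $p$. The bounds in \cite[\S7 and Appendix B]{ST} have unspecified exponents.
\item We count the characteristic polynomials that occur. For the most singular classes the direct count is too large, and we gain a square root from a local vanishing property or from a discriminant condition.
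\end{itemize}
We use the stabilization of the trace formula \cite{A2}. It rests on the weighted fundamental lemma, proved in \cite{CL} and in the recent preprint \cite{HD}. Arthur's classification \cite{A3}, completed by \cite{AGIKMS,HD}, is used only for $k_n=n+1$.

Section 2 contains lemmas on Satake transforms and root systems. Section 3 gives the local bounds, and Section 4 inserts them in the trace formula. The three theorems are proved in Sections 5, 6 and 7.

\section{Preliminaries}

Let $T$ be the diagonal torus of $G$, $\Phi=\{\pm e_i\pm e_j,\pm2e_i\}$ the root system, $W$ the Weyl group, and $\rho=(n,\dots,1)$. We extend $|\cdot|_p$ to $\overline\Q_p$.

By a \emph{classical group} we mean a product $M$ of split groups $\GL(a)$, $\Sp(2a)$, $\SO(2a)$ over $\Z$, of total rank at most $n$. If the rank is $n$, we identify its maximal torus with $T$, so that its roots form a subsystem $\Phi_M\subset\Phi$ with the same coroots. \emph{Eigenvalues} of elements of $M$ are taken in the representation with weights $\pm e_i$. We write $K_p^M=M(\Z_p)$ and $K_p^M(p^e)$ for its congruence subgroups. For a dominant cocharacter $\lambda$, let $1_\lambda^M$ be the characteristic function of $K_p^M\lambda(p)K_p^M$, and put $\|\lambda\|=\max|\lambda_i|$. Thus $h_\um=\bigotimes_p1^G_{\lambda_p}$ and $R=\prod_pp^{\la\rho,\lambda_p\ra}$, where $\lambda_p=(\mathrm{ord}_p\,m_i)_i$.

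Put $t=p^{-1}$ and $c_M(x)=\prod_{\alpha\in\Phi_M^+}(1-tx^{-\alpha^\vee})/(1-x^{-\alpha^\vee})$. By \cite{Mac}, the Satake transform and the Plancherel probability measure on $(S^1)^n$ are
\begin{equation}\label{macd}
\widehat{1^G_\lambda}(x)=\frac{p^{\la\rho,\lambda\ra}}{W_\lambda(t)}\sum_{w\in W}w\bigl(x^\lambda c_G(x)\bigr),\qquad
d\mu_M^{\rm pl}=\frac{W_M(t)}{|W_M|}\frac{dx}{|c_M(x)|^2}.
\end{equation}
Here $W_\lambda(t)$ and $W_M(t)$ are the Poincar\'e polynomials of the stabilizer of $\lambda$ and of the Weyl group of $M$. For $M$ of rank $n$ and spherical $h$ on $G$, let $h^M$ be the spherical function on $M$ with the same Satake transform. If $M$ is a Levi subgroup of $H$, then $h^M$ is the normalized constant term of $h^H$.

\begin{lem}\label{satake}
We have $(1_\lambda^G)^M=\sum_\mu c_\mu1_\mu^M$, where $\mu$ lies in the convex hull of $W\lambda$ and
$c_\mu\ll(1+\|\lambda\|)^{n^2}p^{\la\rho,\lambda\ra-\la\rho_M,\mu\ra}$.
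\end{lem}
\begin{proof}
The condition on $\mu$ follows from the triangularity of the Satake isomorphism. Expand the numerator of $c_G$ in \eqref{macd}. The sum over $W$ becomes a combination of $2^{n^2}$ Weyl characters of degree $O((1+\|\lambda\|)^{n^2})$, with coefficients of modulus at most one. So $\widehat{1_\lambda^G}\ll(1+\|\lambda\|)^{n^2}p^{\la\rho,\lambda\ra}$ on $(S^1)^n$. The Plancherel formula for $M$ gives
\[
|c_\mu|^2p^{2\la\rho_M,\mu\ra}\le|c_\mu|^2\vol(K_p^M\mu(p)K_p^M)\le\sup|\widehat{1_\lambda^G}|^2.\qedhere
\]
\end{proof}

\begin{lem}\label{SO}
Let $H=\SO(2n)$ and $\lambda\ne0$. Then $(1_\lambda^G)^H(1)$ equals $p^{n\lambda_1}(1-p^{-n})$ if $\lambda_2=0$, and vanishes otherwise.
\end{lem}
\begin{proof}
Integrate the first formula in \eqref{macd} against the $W$-invariant measure $\mu_H^{\rm pl}$, taking principal values at $x_i=1$. The result is
\[
p^{\la\rho,\lambda\ra}\frac{2W_H(t)}{W_\lambda(t)}\ \mathrm{p.v.}\!\int x^\lambda\prod_i\frac{x_i-t}{x_i-1}\prod_{i<j,\ \pm}\frac{1-x_ix_j^{\pm1}}{1-tx_ix_j^{\pm1}}\,dx.
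\]
Since $\lambda_1\ge1$, the integral in $x_1$ is half the residue at $x_1=1$. This leaves
\[
\frac{1-t}2\int\prod_{j\ge2}x_j^{\lambda_j}\frac{1-x_j}{1-tx_j}\prod_{2\le i<j,\ \pm}\frac{1-x_ix_j^{\pm1}}{1-tx_ix_j^{\pm1}}\,dx.
\]
By Cauchy's formula in $x_2,\dots,x_n$ successively, the last integral is $1$ if $\lambda_2=0$ and $0$ otherwise. In the first case $W_H(t)/W_\lambda(t)=(1-t^n)/(1-t)$.
\end{proof}

A root subsystem $\Psi\subset\Phi$ is a union of \emph{blocks} on disjoint sets of coordinates. A block has type $A_r$ (on $r+1$ coordinates), $C_r$ (on $r\ge1$ coordinates) or $D_r$ (on $r\ge2$ coordinates). Put
\[
j(\Psi)=n^2-|\Psi^+|,\qquad d_\Psi=\max_{w\in W}\prod_{\alpha\in\Psi^+}|\la w\ul,\alpha^\vee\ra|,
\]
and $j(M)=j(\Phi_M)=\frac12(\dim G-\dim M)$. Note that $d_\Phi=d(\ul)=\Delta^{2n-1}$.

\begin{lem}\label{roots}
\begin{enumerate}
\item Let $r\ge1$ and let $\Psi$ have rank at most $r$. Then $|\Psi^+|\le r^2$ and $d_\Psi\ll\Delta^{2r-1}$. Unless $\Psi$ is a single block of type $A_r$ or $C_r$, we have $|\Psi^+|\le r^2-r$ and $d_\Psi\ll\Delta^{2r-2}$.
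\item If $\Psi\ne\Phi$, then $d_\Psi\le d(\ul)/(l_1\cdots l_{n-1})$. If $\Psi$ misses a long root, then $j(\Psi)\ge n$ and $d_\Psi\le d(\ul)/(l_1\cdots l_n)$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) For a set $J$ of $s\ge1$ indices, put $d_J=\prod_{j\in J}l_j\prod_{j<j'\in J}|l_j^2-l_{j'}^2|$. Let $i\notin J$, $b_j=|l_i^2-l_j^2|\ge3$ and $B=\prod_{j\in J}b_j$. We have $|l_j^2-l_{j'}^2|\le b_jb_{j'}$. Also $l_j^2\le2l_ib_j$, as one sees by separating the cases $l_j\le2l_i$ and $l_j>2l_i$. Hence $d_J\ll(l_iB)^{s-1/2}$, and
\[
d_{J\cup\{i\}}=d_J\,l_iB\gg d_J^{(2s+1)/(2s-1)}.
\]
By iteration, $d_J\ll\Delta^{2s-1}$. This bounds the factor of a block $C_s$. The factor of a block $A_s$ is at most $2^sd_J$, where $J$ omits the index of the block with the smallest $l_j$. The factor of a block $D_s$ is $d_J/\prod_Jl_j\ll\Delta^{2s-2}$, because $d_J\le(\prod_Jl_j)^{2s-1}$. Multiplying over the blocks gives the bounds for $d_\Psi$. Those for $|\Psi^+|$ follow by counting the roots in each block.

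(2) The hypotheses are $W$-invariant, so we may take $w=1$. Suppose $2e_j\notin\Psi$. Then for every $i\ne j$, one of $2e_i$ and $e_i+e_j$ is missing from $\Psi$. This gives $n$ missing roots whose factors have product at least $l_1\cdots l_n$. If $\Psi\ne\Phi$ contains all long roots, let $J$ be the block containing the index $n$, and take $j\notin J$. Then use the missing roots $e_i+e_n$ for $i\notin J$, and $e_i+e_j$ for $i\in J\setminus\{n\}$.
\end{proof}

\section{Uniform bounds for orbital integrals}

A Chevalley basis gives an invariant volume form $\omega_I$ on any connected reductive group $I$ over an algebraic closure. It is unique up to sign, so its square is defined over the ground field. Let $M$ be a classical group, and $\cC$ a geometric semisimple conjugacy class of $M$ defined over $\Q_p$. For $\gamma\in\cC$ with connected centralizer $I$, the form $\omega=\omega_M/\omega_I$ defines a measure $|\omega|$ on $\cC(\Q_p)$. Put
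\[
D^M(\gamma)=\prod_{\alpha\in\Phi_M,\ \alpha(\gamma)\ne1}(1-\alpha(\gamma)),\qquad
J(\cC,f)=|D^M(\gamma)|_p^{1/2}\int_{\cC(\Q_p)}|f|\,|\omega|.
\]

\begin{thm}\label{orbital}
The following bounds hold uniformly in $p$ and $\cC$.
\begin{enumerate}
\item $J(\cC,1_\lambda^M)\ll(1+\|\lambda\|)^{O(1)}p^{\la\rho_M,\lambda\ra}$.
\item $J(\cC,1_{K_p^M(p^e)})\ll p^{-e\dim\cC/2}$.
\item Let $M=G$ and $\gamma=\gamma_0\oplus1_{2r}$, with $\gamma_0\in\Sp(2n-2r)$ and $\det(1-\gamma_0)\in p\Z_p^\times$. Then $J(\cC,1_{K^G_p})\ll p^{-r}$.
\end{enumerate}
\end{thm}

The idea is to use coordinates on $\cC$ that exist only over a splitting field. The next lemma makes this possible. It is a variant of the classical bound for the $p$-adic volume of a variety in terms of its degree (cf.\ \cite{Oe}).

\begin{lem}\label{volume}
Let $X$ be a smooth, geometrically irreducible subvariety of affine $m$-space over $\Q_p$, of dimension $s$. Let $E/\Q_p$ be finite, $\phi_1,\dots,\phi_s\in E(X)$, and $r_i\in|E^\times|$. Then
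\[
\int_{\{x\in X(\Q_p)\,:\,|\phi_i(x)|\le r_i\ \forall i\}}|d\phi_1\wedge\dots\wedge d\phi_s|\le Cr_1\cdots r_s,
\]
where $C$ depends only on $m$, $[E:\Q_p]$ and the degrees of $X$ and the $\phi_i$.
\end{lem}
\begin{proof}
By scaling, assume $r_i=1$. Proper subvarieties have measure zero and may be removed. Write $\phi_i=\sum_j\phi_{ij}b_j$, where $(b_j)$ is a $\Z_p$-basis of $\cO_E$. The $\phi_{ij}\in\Q_p(X)$ are linear combinations of conjugates of $\phi_i$, so they have bounded degree. They take values in $\Z_p$ on the domain of integration. The integrand is at most $\sum_{j_1,\dots,j_s}|d\phi_{1j_1}\wedge\dots\wedge d\phi_{sj_s}|$. By B\'ezout's theorem, the map $(\phi_{1j_1},\dots,\phi_{sj_s})$ has fibres of bounded size on the locus where it is \'etale. Now change variables and use $\vol(\Z_p^s)=1$.
\end{proof}

Let $B=TU_0$ be the standard Borel subgroup of $M$, and let bars denote opposite unipotent groups. Let $\xi_+$ be a highest weight generator of the Weyl module over $\Z$ of highest weight $2\rho_M$, and $\|\cdot\|$ the norm defined by this lattice. For $w\in W_M$ with representative $\dot w\in M(\Z)$, put $U_w=U_0\cap\dot w\bar U_0\dot w^{-1}$, with the volume form $dv$ given by root coordinates. The following is the change of variables of Gindikin and Karpelevich (cf.\ \cite{Mc}).

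\begin{lem}\label{GK}
There are finitely many systems $(y_1,\dots,y_s)$ of birational coordinates on $U_w$, defined over $\Q$, with the following property. For every finite $E/\Q_p$ and $v\in U_w(E)$, one of the systems is regular at $v$ and satisfies there
\[
\|v\dot w\xi_+\|^{-1/2}|dv|=\frac{|dy_1\wedge\dots\wedge dy_s|}{\prod_i\max(1,|y_i|)},\qquad
\prod_i\max(1,|y_i|)\le\|v\dot w\xi_+\|.
\]
\end{lem}
\begin{proof}
We use induction on the length $s$ of $w$. Write $w=s_\alpha w'$ with $\alpha$ simple and $w'$ of length $s-1$, so that $v\dot w=x_\alpha(y_1)\dot s_\alpha v'\dot w'$ with $v'\in U_{w'}$. If $|y_1|\le1$, then $x_\alpha(y_1)\dot s_\alpha\in M(\cO_E)$, and we apply the induction hypothesis to $v'$.

If $|y_1|>1$, use the identity $x_\alpha(y_1)\dot s_\alpha=x_{-\alpha}(y_1^{-1})b$, where $b=\alpha^\vee(y_1)x_\alpha(-y_1^{-1})$. Define $v''\in U_{w'}$ by $bv'\dot w'B=v''\dot w'B$, and put $m=\la w'\rho_M,\alpha^\vee\ra\ge1$. Then
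\[
\|v\dot w\xi_+\|=|y_1|^{2m}\|v''\dot w'\xi_+\|.
\]
The roots of $U_{w'}$ have sum $\rho_M-w'\rho_M$, so $|dv''|=|y_1|^{1-m}|dv'|$ for fixed $y_1$. Therefore
\[
\|v\dot w\xi_+\|^{-1/2}|dv|=|y_1|^{-1}\|v''\dot w'\xi_+\|^{-1/2}|dy_1\wedge dv''|,
\]
and we apply the induction hypothesis to $v''$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{orbital}]
For (1) and (2) we may assume that $M$ has one factor. Let $E$ be the field generated by the eigenvalues of $\gamma$. Its degree is bounded.

(Step I) \emph{An open subset of $\cC$.} We can choose $\gamma\in\cC(E)$ so that the stabilizer $L$ of the eigenspaces for the eigenvalues other than $\pm1$ is a standard Levi subgroup. (If $M$ is a general linear group, let $L$ be the centralizer, and take $M'$ and $\sigma$ below to be trivial.) Let $P=LU$ be the standard parabolic subgroup. Then $\gamma=z\sigma$, where $z$ is central in the general linear factors of $L$, and $\sigma^2=1$ with $\sigma$ in the symplectic or orthogonal factor $M'$ of $L$. Let $\cC_\sigma$ be the class of $\sigma$ in $M'$. It is defined over $\Q$, and there are finitely many possibilities for $(L,\cC_\sigma)$.

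Let $M'$ have rank $c$, with hyperbolic basis $\mathbf e_i,\mathbf f_i$. Let $2b\le c$ be the smaller of the multiplicities of $\pm1$ in $\sigma$. We take $\sigma$ to be scalar on the $\mathbf e_i,\mathbf f_i$ with $i>2b$, and define it on the others as follows.
\begin{itemize}
\item In the orthogonal case, $\sigma$ exchanges $\mathbf e_i$ and $\mathbf f_i$. Let $P'\subset M'$ be the standard parabolic subgroup with Levi $\GL(1)^{2b}\times\SO(2c-4b)$.
\item In the symplectic case, $\sigma$ exchanges $\mathbf e_{2i-1}$ with $\mathbf f_{2i}$, and $\mathbf e_{2i}$ with $-\mathbf f_{2i-1}$. Let $P'$ have Levi $\GL(2)^b\times\Sp(2c-4b)$.
\end{itemize}
Let $U'$ be the unipotent radical of $P'$, and $A'$ the centre of the general linear part of its Levi. Then $\sigma$ inverts $A'$ and conjugates $U'$ to $\bar U'$. So $(u,a)\mapsto ua\sigma u^{-1}$ maps $U'\times A'$ isomorphically onto the $U'A'$-orbit $\Omega$ of $\sigma$. Both $\Omega$ and $\cC_\sigma$ have dimension $4b(c-b)$, so $\Omega$ is open.

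The class $\cC$ fibres over $M/P$ with fibre $Uz\cC_\sigma$. Let $U''=UU'$, the unipotent radical of a standard parabolic subgroup $P''$, and let $\delta$ be the modulus character of $P''$. For $g\in M(\Z)$ we obtain birational coordinates $(\bar u,v,a)\in\bar U\times U''\times A'$ on $\cC$ from
\begin{equation}\label{chart}
x=(g\bar u)\,v\,az\sigma\,u^{-1}\,(g\bar u)^{-1},\qquad v=u_1u,\quad u_1\in U,\ u\in U'.
\end{equation}

(Step II) \emph{The measure.} Conjugation by $a'\in A'$ sends $(u,a)$ to $(a'ua'^{-1},a'^2a)$. So the invariant measure on $\Omega$ is $\delta(a)^{-1/2}|du\,d^\times a|$, times the absolute value of a fixed rational number. For $y\in z\cC_\sigma$, the map $u_0\mapsto u_0yu_0^{-1}y^{-1}$ of $U$ has Jacobian $\det(1-\mathrm{Ad}\,y|\mathrm{Lie}\,U)$. Its absolute value is $\delta(z)^{1/2}|D^M(\gamma)/D^L(\gamma)|^{1/2}$, and $D^L(\gamma)$ is a power of $2$. Hence
\begin{equation}\label{density}
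|D^M(\gamma)|^{1/2}|\omega|\ll\delta(az)^{-1/2}|d\bar u\,dv\,d^\times a|.
\end{equation}

(Step III) \emph{Finitely many charts suffice.} We claim that there is a finite subset of $M(\Z)$, independent of $p$ and $\cC$, such that every $x\in\cC(\Q_p)\cap K^M_p\lambda(p)K^M_p$ has the form \eqref{chart} with $g$ in this subset and
\begin{equation}\label{range}
\bar u\in\bar U(\cO_E),\qquad|a_i|^{\pm1}\le p^{O(1+\|\lambda\|)},
\end{equation}
where the $a_i$ are the coordinates of $a$.

The Weyl translates of the big cell cover the projective scheme $M/P$. So some $\dot w\bar u$ with $\bar u\in\bar U(\cO_E)$ conjugates $x$ into $Uzy$, with $y\in\cC_\sigma(E)$. The entries of $y$ are bounded by $p^{\|\lambda\|}$. If $b=0$ we are done. Otherwise $M'(\Z)$ is Zariski dense in $M'$, so finitely many $M'(\Z)$-conjugates of $\Omega$ cover the affine variety $\cC_\sigma$. Choose $\phi_1,\dots,\phi_m\in\Q[\cC_\sigma]$ with $\sum\phi_j=1$, such that each set $\{\phi_j\ne0\}$ lies in one of these conjugates. For some $j$ we have $|\phi_j(y)|\ge1$. On the corresponding conjugate, $a_i^{\pm1}$ is a fixed polynomial over $\Q$ in $y$ and $\phi_j(y)^{-1}$. This proves the claim, because $M'(\Z)$ normalizes $U$ and $\bar U(\cO_E)$.

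(Step IV) \emph{Proof of (1).} Let $w$ be the product of the longest elements for the Levi of $P''$ and for $M$, so that $U_w=U''$. The vector $\xi=\dot w\xi_+$ is fixed by $\bar U''$, and $az$ multiplies it by a scalar of absolute value $\delta(az)^{-1}$. The vector $\sigma\xi$ has norm one and is fixed by $U'$. Elements of $K_p^M\lambda(p)K_p^M$ have operator norm $p^{2\la\rho_M,\lambda\ra}$. Applying $vaz\sigma u^{-1}$ to $\sigma\xi$, we get
\[
\delta(az)^{-1}\|v\xi\|\le p^{2\la\rho_M,\lambda\ra}.
\]
By Lemma \ref{GK}, the measure \eqref{density} is therefore at most a constant times
\[
p^{\la\rho_M,\lambda\ra}\frac{|d\bar u\,dy\,da|}{\prod_i\max(1,|y_i|)\prod_i|a_i|},
\]
and $|y_i|\le\|v\xi\|\le p^{O(1+\|\lambda\|)}$ by \eqref{range}. So the numbers $\max(1,|y_i|)$ and $|a_i|$ take $O((1+\|\lambda\|)^{O(1)})$ sets of values.

For each set of values we apply Lemma \ref{volume} to the coordinates $(\bar u,y,a)$. The degree of $\cC$ is bounded, since $\cC$ is a component of the subvariety of $M$ defined by its minimal and characteristic polynomials. The degrees of the coordinates are bounded, since they belong to finitely many families depending algebraically on $z$. Each set of values thus contributes $O(p^{\la\rho_M,\lambda\ra})$, which proves (1).

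(Step V) \emph{Proof of (2) and (3).} If $p^e\le2$, then (2) follows from (1). Otherwise we may assume that all eigenvalues are $\equiv1\bmod p^e$. Then $\sigma=1$, $A'$ is trivial and $\delta(z)=1$. If $x\in K_p^M(p^e)$, then $v\equiv1\bmod p^e$ in \eqref{chart}. Now \eqref{density} and Lemma \ref{volume} give the bound $p^{-e\dim U}$, which is (2).

For (3), let $x\in\cC(\Q_p)\cap K_p^G$. Let $X_0$ be the image of $x-1$ on $\Q_p^{2n}$, and $L_0=X_0\cap\Z_p^{2n}$. The orthogonal projection of $\Z_p^{2n}$ to $X_0$ is the dual lattice $L_0^*$, so $(x-1)L_0^*\subset L_0$. Hence $[L_0^*:L_0]$ divides $p$. This index is a square, because the form is alternating. So $L_0$ is self-dual, and $x$ is $K_p^G$-conjugate to an element $x_0\oplus1_{2r}$ of $G'(\Z_p)$, where $G'=\Sp(2n-2r)\times\Sp(2r)$.

Consider the fibration $\cC\to G/G'$, whose fibre is the class $\cC_0$ of $\gamma_0$. The image of $\cC(\Q_p)\cap K_p^G$ lies in $K_p^G/G'(\Z_p)$, which has volume $O(1)$. Moreover
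\[
D^G(\gamma)=D^{\Sp(2n-2r)}(\gamma_0)\det(1-\gamma_0)^{2r}.
\]
So (3) follows from (1) for $\cC_0$ with $\lambda=0$.
\end{proof}

\section{The geometric side of the trace formula}

From now on $k_n\ge n+1$. Let $f_\uk$ be a pseudo-coefficient of $\sigma_\uk$, and put
\begin{equation}\label{spec}
\cI_N(h)=\sum_\pi m(\pi)\,\tr\pi_\infty(f_\uk)\,\dim\pi_f^{K(N)}\,\widehat h(\pi),
\end{equation}
where $\pi$ runs over the discrete automorphic representations, with multiplicities $m(\pi)$. By \cite[\S3]{A1}, this is $[K:K(N)]$ times Arthur's invariant distribution $I^G(f_\uk\otimes h\otimes1_{K(N)})$, the last factor being taken at the primes dividing $N$. If $k_n>n+1$, then
\begin{equation}\label{hol}
\cI_N(h)=\Tr\bigl(T_h|S_\uk(\Gamma(N))\bigr)
\end{equation}
by \cite[Lemmas 3.1 and 3.2]{KWY}, which rest on results of Hiraga and Wallach. In Sections 5 and 6 we prove the estimates of Theorems \ref{main1} and \ref{main2} for $\cI_N(h)/V$, for all $k_n\ge n+1$.

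Let $H=\Sp(2a)\times\prod_i\SO(2b_i)$ have rank $n$, with all $b_i$ even. Let $\ul'\in W\ul$ be dominant for $H$. For $f\in C_c^\infty(H(\A_f))$, let $\cL^H_{\ul'}(f)$ be the value of $I^H$ on the product of $f$ and the Euler--Poincar\'e function with infinitesimal character $\ul'$. Arthur's formula \cite[Theorem 6.1]{A1} is
\begin{equation}\label{lef}
\cL^H_{\ul'}(f)=\sum_M(-1)^{\dim A_M}\frac{|W_M|}{|W_H|}\sum_\gamma\frac{\chi(I_\gamma)}{|\iota^M(\gamma)|}\,\Phi_M(\gamma,\ul')\,O_\gamma^M(f_M).
\end{equation}
The notation is as follows.
\begin{itemize}
\item $M$ runs over the cuspidal Levi subgroups containing $T$. Their general linear factors are $\GL(1)$ or $\GL(2)$. The function $f_M$ is the normalized constant term.
\item $\gamma$ runs over the semisimple classes of $M(\Q)$ that are elliptic in $M(\R)$. Its connected centralizer is $I_\gamma$, and $\iota^M(\gamma)$ is a group of components.
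\item Up to a bounded factor, $\chi(I)$ is the quotient of $\vol(I(\Q)A_I(\R)^0\backslash I(\A))$ by the volume of the compact inner form of $A_I(\R)^0\backslash I(\R)$. It is non-zero.
\item Up to sign, $\Phi_M(\gamma,\ul')$ is the continuous extension of $|D^H/D^M|^{1/2}$ times the stable discrete series character.
\end{itemize}

\begin{prop}\label{reduction}
There is a finite list of groups $H$ as above, depending only on $n$, such that
\begin{equation}\label{hyper}
\cI_N(h)=[K:K(N)]\sum_H\sum_{\ul'}b(H,\ul')\,\cL^H_{\ul'}(h^H\otimes\varphi_N^H),\qquad\varphi_N^H=\bigotimes_{p^e\|N}\varphi^H_{p^e}.
\end{equation}
The coefficients $b(H,\ul')$ are $O(1)$ and do not depend on $h$ or $N$. The functions $\varphi^H_{p^e}$ do not depend on $h$ or $\uk$, and satisfy:
\begin{enumerate}
\item for all sufficiently large $p$, $\varphi^H_{p^e}=\pm p^{-ej(H)}1_{K_p^H(p^e)}$, with the sign $+$ for even $e$;
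\item for each other $p$ there is $c$ such that $|\varphi^H_{p^e}|\le cp^{-ej(H)}1_{K_p^H(p^{e-c})}$ for $e>c$;
\item on the support of $\varphi^H_{p^e}$ all eigenvalues are $\equiv1\bmod p^e$.
\end{enumerate}
The group $G$ occurs once, with $\varphi^G_N=1_{K(N)}$, and its central terms contribute $Vh(1)$. For even $n$ the group $\SO(2n)$ occurs once. Its two coefficients are equal, and their absolute value is non-zero and depends only on $n$.
\end{prop}

\begin{proof}
For a quasi-split group $H$, the stabilization \cite{A2} reads
\[
I^H(f)=S^H(f)+\sum_{H'\ne H}\iota(H,H')S^{H'}(f^{H'}),
\]
where $H'$ runs over the elliptic endoscopic data and the $S^{H'}$ are stable. Let $f^*$ be the average of the pseudo-coefficients in the $L$-packet of $\sigma_\uk$. It has the same stable orbital integrals as $f_\uk$, so we may replace $f_\uk$ by $f^*$ in $S^G$. We then use the identity repeatedly to eliminate all the $S^H$. This is the hyperendoscopic expansion of \cite{Fe,Da}. We now choose the transfers along each chain of groups.

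\emph{Non-split data.} The elliptic data of a factor $\Sp(2a)$ or split $\SO(2b)$ are of the form $\Sp(2a')\times\SO^\eta(2b')$ or $\SO^\eta(2b')\times\SO^\eta(2b'')$, where $\eta$ is a quadratic idele class character. Conjugating the element of the larger group by a proper similitude of ratio $u\in\Q_p^\times$ preserves its stable class. It multiplies the transfer factor by $\eta_p(u)$; this is read off from the formulas of \cite{W2}, where it multiplies all the parameters $c_i$ by $u$. The functions chosen below are invariant under conjugation by $\diag(1,\dots,1,u,\dots,u)$ with $u\in\Z_p^\times$, in each factor. If $\eta\ne1$, then $\eta$ is ramified at some prime $p$, and the transfer at $p$ vanishes. So only split data contribute, at every step.

\emph{The real place.} Let $H'$ be attached to the semisimple element $s$. By Shelstad's identities \cite{Sh}, the stable trace of a transfer $f^{H'}$ at a tempered parameter $\phi'$ is $\sum_{\pi}\la s,\pi\ra\tr\pi(f)$, summed over the packet of the image of $\phi'$. So a combination of pseudo-coefficients transfers to zero if $H'$ has a factor $\SO(2b')$ with $b'$ odd. Otherwise it transfers to a combination of Euler--Poincar\'e functions with parameters in $W\ul$ and bounded coefficients. For $G$, the pairing identifies the packet with the full dual of $(\Z/2\Z)^n$, so $f^*$ transfers to zero on all $H'\ne G$. For $H'=\SO(2n)$, the two parameters $\phi'$ are conjugate under the centralizer $\mathrm O(2n,\C)$ of $s$. They therefore receive the same sign $\la s,\sigma_\uk\ra$. Finally $f^*(\pm1)=(\pm1)^{\sum k_i}d_\uk$, which gives the central terms.

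\emph{Primes not dividing $N$.} The function $h^{H'}$ is a transfer of $h^H$, by the fundamental lemma \cite{Ngo,Ha}.

\emph{Primes dividing $N$.} We follow \cite[\S3.2]{Fe}. Transfer exists on Lie algebras. Through the exponential map it is compatible with transfer on groups near the identity \cite{W1,Ngo}, and on all topologically nilpotent elements if $p$ is large. The Lie algebra transfer factor changes by a quadratic character of $t$ when both arguments are multiplied by $t$. So if $\phi'$ is a transfer of $\phi$ from $H$ to $H'$, then
\[
\pm|t|_p^{j(H')-j(H)}\phi'(\cdot/t)
\]
is a transfer of $\phi(\cdot/t)$, with the sign $+$ if $t$ is a square. For large $p$, the fundamental lemma for Lie algebras now gives (1).

For each remaining $p$, fix chains of transfers of the characteristic functions of $\mathfrak g(\Z_p)$ and $p\mathfrak g(\Z_p)$. Scaling them by even powers of $p$ gives (2). For the finitely many remaining $p^e$, choose any transfers. We may average all these functions over the compact group of similitudes used above, since this does not change stable orbital integrals. Transfer commutes with multiplication by a locally constant function of the characteristic polynomial, so we may also impose (3).
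\end{proof}

Now take $h=h_\um$ and insert \eqref{lef} in \eqref{hyper}. Fix $H$, $\ul'$ and $M$. For a geometric class $\cC$ of $M$, let $t(\cC)$ be the sum of the absolute values of the terms of $\cI_N(h_\um)/V$ with $\gamma\in\cC$. Let $\Psi\subset\Phi_M$ be the root system of $I_\gamma$. Put
\[
R_j=m_1\cdots m_j,\qquad\|\beta\|_p=\max(|\beta|_p,|\beta|_p^{-1}),
\]
so that $R=R_1\cdots R_n$. Suppose $t(\cC)\ne0$, and let $\gamma_1^{\pm1},\dots,\gamma_n^{\pm1}$ be the eigenvalues. For every prime $p$, every embedding in $\overline\Q_p$ and every $J\subset\{1,\dots,n\}$, we have
\begin{equation}\label{support}
\prod_{j\in J}\|\gamma_j\|_p\le|R_{|J|}|_p^{-1},\qquad\text{and}\qquad\gamma_j\equiv1\bmod N\ \text{ if }p|N.
\end{equation}
This follows from Lemma \ref{satake}, by taking exterior powers, and from Proposition \ref{reduction}(3). By ellipticity, an eigenvalue in a symplectic or orthogonal factor has all its conjugates on the unit circle. An eigenvalue in a general linear factor is rational or imaginary quadratic.

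\begin{prop}\label{oneclass}
If $t(\cC)\ne0$ and $\cC\ne\{1\}$, then $N\le2m_1$. In all cases,
\begin{equation}\label{tC}
t(\cC)\ll R^{1+\ve}N^{-j(\Psi)}\frac{d_\Psi}{d(\ul)}.
\end{equation}
For $\cC=\{1\}$, the factor $R^\ve$ may be replaced by $\tau(m_1)^{O(1)}$. If $M=G$, the right side may be multiplied by $\prod p^{-1}$, taken over the primes $p\nmid Nm_1$ at which Theorem \ref{orbital}(3) applies to $\cC$ or $-\cC$ with $r\ge1$.
\end{prop}

\begin{proof}
We first show that
\begin{equation}\label{arch}
\Phi_M(\gamma,\ul')\ll|D^M(\gamma)|_\infty^{-1/2}d_\Psi.
\end{equation}
On the closure of each chamber of the elliptic torus of $M(\R)$, the function $\Phi_M$ is a combination, with bounded coefficients, of finite-dimensional characters of $M(\R)$ with infinitesimal characters in $W\ul$. Only exponents of modulus at most one on the chamber occur \cite[\S4]{A1}. Weyl's formula at a singular element \cite[Proposition 1.9]{CC} writes each of these characters as a sum of at most $|W|$ terms. Each term has modulus at most $|D^M(\gamma)|_\infty^{-1/2}$ times a Weyl dimension polynomial of $I_\gamma$, evaluated on $W\ul$. This gives \eqref{arch}.

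By Proposition \ref{reduction}, the constant term $(\varphi_N^H)_M(1)$ is $O(N^{-j(M)})$. With Lemma \ref{satake} and \eqref{arch}, this proves the assertion for $\cC=\{1\}$.

Let $\cC\ne\{1\}$. All conjugates of an eigenvalue have the same modulus. Choose an eigenvalue $\beta\ne1$ with $|\beta|\le1$. By \eqref{support}, $m_1(\beta-1)/N$ is a non-zero algebraic integer, and its conjugates have modulus at most $2m_1/N$. Hence $N\le2m_1$.

For any eigenvalue $\beta$, the numbers $m_1\beta^{\pm1}$ are algebraic integers, so $|\beta|^{\pm1}\le m_1$. Let $S$ be the set of primes dividing $2Nm_1\prod m_1(\beta-\beta')$, where the product is over ordered pairs of distinct eigenvalues. This integer is $O(m_1^{O(1)})$. So $C^{|S|}\ll R^\ve$ for any constant $C$.

A rational class in $\cC$ is determined, up to $O(1)$ choices, by the hermitian and quadratic forms on the eigenspaces \cite{Mi}. If the class contributes, then at each $p\notin S$ it preserves a self-dual lattice, which splits along the eigenspaces. So these forms are unimodular outside $S$. By the Hasse principle for such forms, only $C^{|S|}$ rational classes contribute.

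Fix one of them, and put $I=I_\gamma$. Let $L(s)=\prod L_p(s)$ be the Artin $L$-function of the character group of $I$. Use the measures $L_p(1)|\omega_I|_p$ and $|\omega_I|_\infty$. The volume of the compact inner form takes finitely many values, and the Tamagawa number of $I$ is bounded. So $\chi(I)$ is bounded by a constant times the leading coefficient of $L(s)$ at $s=1$. This is a product of at most $n$ values at $1$ of $L$-functions of non-trivial quadratic characters, over fields of bounded degree, with no ramification outside $S$. Hence $\chi(I)\ll R^\ve$.

Let $f=h_\um^H\otimes\varphi_N^H$. For $p\notin S$, the local orbital integral of $f_M$ is the inverse of the volume of a hyperspecial subgroup of $I(\Q_p)$ \cite[Corollary 7.3]{Ko}. This volume is $L_p(1)p^{-\dim I}|I(\mathbb F_p)|=1+O(p^{-2})$. For $p\in S$, the orbital integral is $O(|D^M(\gamma)|_p^{-1/2}J(\cC,f_{M,p}))$. Theorem \ref{orbital}, Lemma \ref{satake} and Proposition \ref{reduction} give
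\[
J(\cC,f_{M,p})\ll\begin{cases}(1+\|\lambda_p\|)^{O(1)}p^{\la\rho,\lambda_p\ra}&(p\nmid N),\\
p^{-e(j(M)+\dim\cC/2)}=p^{-ej(\Psi)}&(p^e\|N).\end{cases}
\]
The rational number $D^M(\gamma)$ is a unit outside $S$. Multiplying these bounds with \eqref{arch} and using the product formula, we obtain \eqref{tC}. The primes in the last assertion belong to $S$, and there we use Theorem \ref{orbital}(3) instead.
\end{proof}

\section{The second term; proof of Theorem \ref{main1}}

Since $N>2D$, only $\gamma=1$ contributes, by Proposition \ref{oneclass}. Thus
\[
\cI_N(h)/V=h(1)+\sum_{j\ge1}c_j(h,N),
\]
where $c_j$ collects the terms with $j(M)=j$. Each $M\ne G$ misses a long root. So Lemma \ref{roots}(2) and Proposition \ref{oneclass} give
\begin{equation}\label{cj}
c_j(h_\um,N)\ll\frac{\tau(D)^{O(1)}}{l_1\cdots l_n}\frac R{N^j}\qquad(m_1|D).
\end{equation}
Let $q\nmid ND$ be a large prime. For even $e\ge0$, Proposition \ref{reduction}(1) gives
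\begin{equation}\label{aux}
c_j(h,Nq^e)=q^{-ej}c_j(h,N).
\end{equation}

\begin{lem}\label{vanish}
Suppose that exactly $s$ of the $m_i$ exceed $1$. Then $c_j(h_\um,N)=0$ for $j<s(2n+1-s)/2$.
\end{lem}
\begin{proof}
Let $s\ge1$. Fix everything except $e$, and consider the geometric expansion of $I^G(f_\uk\otimes h_\um\otimes1_{K(Nq^e)})$. The supports lie in a fixed compact set, and $f_\uk$ is cuspidal. So this is a finite linear combination, with coefficients independent of $e$, of orbital integrals of constant terms at a fixed finite set of primes (\cite[\S3]{A1}; see also \cite[(1.5)]{KWY}). For large $e$ only unipotent classes remain. Each local factor is then an invariant integral over the induced unipotent class $\mathcal U$ of $G$.

For such a term to be non-zero, $\mathcal U$ must meet $K_p^G\lambda_p(p)K_p^G$ for $p|m_s$. If $x$ lies in this double coset, the image of $(x-1)\Z_p^{2n}$ in $(\Q_p/\Z_p)^{2n}$ needs $s$ generators. So $x-1$ has rank at least $s$. The partition of $\mathcal U$ then dominates $(2^s,1^{2n-2s})$, and $\dim\mathcal U\ge s(2n+1-s)$. By homogeneity, the factor at $q$ is a constant multiple of $q^{-e\dim\mathcal U/2}$ for large even $e$. Comparison with \eqref{aux} as $e\to\infty$ proves the lemma.
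\end{proof}

In this situation $R\le D^{s(2n+1-s)/2}$. Hence $R\le D^j$ whenever $c_j(h_\um,N)\ne0$. Summing \eqref{cj} over the at most $\tau(D)^n$ choices of $\um$, we get
\[
c_j(h,N)\ll\frac{\tau(D)^A}{l_1\cdots l_n}\Bigl(\frac DN\Bigr)^j.
\]

It remains to find the first non-zero term. We have $j(\SO(2n))=n$ and $j(\GL(n))=n(n+1)/2$. For any other $M\ne G$, there is a set of $b$ coordinates, $1\le b<n$, which carries no long root of $M$ and is not joined to its complement by a root of $M$. Then
\[
j(M)\ge b+2b(n-b)\ge2n-1.
\]
For $n\ge3$, equality holds only for $M=\GL(1)\times\Sp(2n-2)$.

(Case I) \emph{$n$ is even.} The least value of $j$ is $n$, attained only for $M=H=\SO(2n)$. Put $\Lambda(h)=h^H(1)$. By Lemma \ref{SO}, $\Lambda(h_\um)$ is $m_1^n\prod_{p|m_1}(1-p^{-n})$ if $m_2=1$, and zero otherwise. The sum over $m_1|D$ is $D^n$.

For both parameters $\ul'$, the value $\Phi_H(1,\ul')$ is the same constant multiple of $\prod_{i<j}(l_i^2-l_j^2)$. By Proposition \ref{reduction},
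\[
c_n(h,N)=c(\ul)\Lambda(h)\varphi_N^H(1),
\]
where $|c(\ul)|\,l_1\cdots l_n$ is a positive constant. To evaluate $\varphi^H_N(1)$, take $h=1$ and any weight with $k_n>n+1$. By \cite[Corollary 1.2]{Wak}, $\dim S_\uk(\Gamma(N))/V$ is a polynomial in $1/N$ for $N>2$. Compare the coefficients of $q^{-en}$ at the levels $q^e$ and $Nq^e$. This gives $\varphi_N^H(1)=N^{-n}$.

(Case II) \emph{$n$ is odd.} The group $\SO(2n)$ does not occur. The least value of $j$ is $2n-1$, attained only for $M=\GL(1)\times\Sp(2n-2)$ in $H=G$. Let $U$ be the unipotent radical of a parabolic subgroup with Levi $M$, and put $\Lambda(h)=h^M(1)=\int_Uh$. The entries of $u-1$, for $u\in U$, are $0$ or $\pm$ one of $2n-1$ coordinates on $U$. So $\Lambda(\sum_{m_1|D}h_\um)=D^{2n-1}$ and $(\varphi_N^G)_M(1)=N^{-(2n-1)}$.

The real roots of the elliptic torus of $M$ form a system of type $A_1$. For this type the discrete series constants in \cite[\S4]{A1} are $2$ for decaying exponents and $0$ for the others. Hence $\Phi_M(1,\ul)$ is $\pm2$ times the alternating sum over $i$ of the Weyl dimension polynomial of $\Sp(2n-2)$ at $(l_j)_{j\ne i}$. So $c_{2n-1}(h,N)=c(\ul)\Lambda(h)N^{-(2n-1)}$, where $c(\ul)$ is a non-zero constant times
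\[
\sum_i\frac1{l_i\prod_{j\ne i}(l_i^2-l_j^2)}.
\]
This is the divided difference of $x^{-1/2}$ at the points $l_i^2$. It is non-zero by the mean value theorem, and each term is at most $(l_1\cdots l_n)^{-1}$ in modulus.

In view of \eqref{hol}, this proves Theorem \ref{main1}. \qed

\section{Counting conjugacy classes; proof of Theorem \ref{main2}}

We fix $H$, $\ul'$ and $M$, and sum $t(\cC)$ over the classes with $\Psi\ne\Phi$. The classes with $\Psi=\Phi$ give the main term. Put
\[
x_0=1,\qquad x_j=R_jN^{-2j}\quad(1\le j\le n).
\]
Since the $m_j$ decrease, $\log x_j$ is concave in $j$. Since the $R_j$ increase,
\begin{equation}\label{Rj}
R_1\cdots R_u\le R^{u/n}\qquad(0\le u\le n).
\end{equation}

To a class satisfying \eqref{support} we attach \emph{clusters} of two types, each with a size and a height.
\begin{itemize}
\item[(a)] In each symplectic or orthogonal factor, consider the numbers $y=2-\beta-\beta^{-1}$, where $\beta\ne\pm1$ is an eigenvalue. Each Galois orbit of such numbers, taken without multiplicity, is a cluster. Its size is its cardinality. Its height is the leading coefficient of its primitive minimal polynomial, which is $\prod_p\prod_y\|\beta\|_p$ by Gauss's lemma.
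\item[(b)] Consider a non-scalar $\GL(2)$-component, and let $aX^2+bX+c$ be its characteristic polynomial, scaled to be primitive over $\Z$ with $a>0$. If $ac\ge N^4$, it is a cluster of size $2$ and height $ac$.
\end{itemize}
By \eqref{support}, the product of the heights of clusters of total size $v$ divides $R_v$. Let $u$ be the total size of all clusters, and $r=n-u$. The centre of $I_\gamma$ has dimension at least $u$, so $\Psi$ has rank at most $r$.

\begin{lem}\label{count}
The number of classes with a given $u$ is $O(R^\ve x_1\cdots x_u)$. If there is such a class and $u\ge1$, then $x_j\ge x_u^{j/u}\gg1$ for $j\le u$. The number of these classes with at least two clusters, or with a cluster of type (b), is
\begin{equation}\label{saving}
O(R^\ve x_1\cdots x_{u-1}x_u^{1/2}).
\end{equation}
\end{lem}
\begin{proof}
A rational eigenvalue has numerator and denominator dividing $m_1$. For a non-scalar $\GL(2)$-component we have $ac|R_2$, $b^2<4ac$ and $a+b+c\equiv0\bmod N^2$. Given $a$ and $c$, there are therefore $O(1+\sqrt{ac}/N^2)$ choices of $b$. So at the cost of a factor $O(R^\ve)$ we may fix all multiplicities, all sizes and heights, all pairs $(a,c)$, and all eigenvalues outside the clusters.

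Consider a cluster of type (a), of size $t$ and height $B$. Let $s_1,\dots,s_t$ be its elementary symmetric functions. Since $y=(1-\beta)(1-\beta^{-1})\in(0,4)$, we have
\[
0<s_j<8^n,\qquad s_j\in N^{2j}B^{-1}\Z.
\]
In particular $B\gg N^{2t}$, and there are $O(BN^{-2t})$ choices of $s_t$. For type (b), $B\ge N^{2t}$ by definition, and there are $O((BN^{-2t})^{1/2})$ choices of the cluster. The product of the numbers $BN^{-2t}$ over all clusters is at most $x_u$. Hence $x_u\gg1$, and concavity gives the second assertion.

Order the clusters. Suppose those preceding a given cluster of type (a) have total size $v$, and let $B'\gg N^{2v}$ be the product of their heights. By \eqref{support}, $s_j\in N^{2j}B'R_{v+j}^{-1}\Z$. This leaves $O(x_{v+j})$ choices of $s_j$. We use this bound for $j<t$, and the previous one for $j=t$. Altogether there are
\[
O\Bigl(x_u\prod\nolimits'_{1\le j<u}x_j\Bigr)
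\]
choices, where the prime means that the partial sums of the sizes are omitted. This proves the first assertion. If there are at least two clusters, put the smallest last. Then an index $j\ge u/2$ is omitted, and $x_j\gg x_u^{1/2}$. For a single cluster of type (b), the number of choices is $O(x_2^{1/2})$. This proves \eqref{saving}.
\end{proof}

We first deduce \eqref{ES2}. The total number of classes is $O(R^{1+\ve})$. If $\Psi$ contains all long roots, then $M=G$ and $\gamma^2=1$. For $N\ge3$ this forces $\gamma=1$. So \eqref{tC} and Lemma \ref{roots}(2) give $t(\cC)\ll R^{1+\ve}/Q$ whenever $\Psi\ne\Phi$, and \eqref{ES2} follows.

For \eqref{ES}, put $F=N^n\Delta$ and $Z=R^{1/n}F^{-2}$. Since $F^{2n+1}\gg V$, we have
\begin{equation}\label{Z}
F^{-1}Z^v\le F^{-1}+F^{-1}Z^n\ll F^{-1}+R/V\qquad(0\le v\le n).
\end{equation}
In each of the following cases we bound $\sum t(\cC)$, omitting the common factor $R^{1+\ve}$.

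(Case I) \emph{$r=0$.} Here $\Psi$ is empty, and the bound is $x_1\cdots x_nN^{-n^2}d(\ul)^{-1}\ll R/V$.

(Case II) \emph{$r\ge1$, and $\Psi$ is not a single block $A_r$ or $C_r$.} By Lemma \ref{count}, Lemma \ref{roots}(1) and \eqref{Rj}, the bound is
\[
R^{u/n}N^{-u(u+1)}\cdot N^{-(n^2-r^2+r)}\Delta^{-2u-1}=F^{-1}Z^u.
\]

In the remaining cases $\Psi$ is a single block $A_r$ or $C_r$, and $u\ge1$ because $\Psi\ne\Phi$. It is then enough to prove the count \eqref{saving}, since this gives the bound
\[
R^{(u-1/2)/n}N^{-u^2}\cdot N^{-(n^2-r^2)}\Delta^{-2u}=F^{-1}Z^{u-1/2}.
\]
By Lemma \ref{count}, we may assume that there is just one cluster, of type (a). We fix its height $B$. The cluster accounts for the whole connected centre of $I_\gamma$, so $M$ has no general linear factor. If the cluster has multiplicity $\mu\ge2$, it produces $u$ blocks $A_{\mu-1}$; then $u=1$ and $\mu=n$. Otherwise $\Psi$ has type $C_r$ and $\gamma=\gamma_0\oplus\pm1_{2r}$, with $M=G$ or $M=H=\SO(2u)\times\Sp(2r)$.

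(Case III) \emph{$M=G$ and $\Psi$ has type $C_r$.} The minus sign occurs only for $N\le2$, and then $-\gamma$ also satisfies \eqref{support}. So we may take the plus sign. We have $\det(1-\gamma_0)=s_u=N^{2u}a/B$ for an integer $1\le a\ll x_u$. By the last assertion of Proposition \ref{oneclass}, we may count the class with the weight $1/a_1$, where $a_1$ is the product of the primes $p\nmid Nm_1$ that divide $a$ exactly once. Write $a=a_0a_1a_2$, with $a_0|Nm_1$ and $a_2$ square-full. There are $O(X^{1/2})$ square-full integers up to $X$. So the weighted number of choices of $s_u$ is
\[
\ll\tau(Nm_1)\sum_{a_1\ge1}a_1^{-1}(x_u/a_1)^{1/2}\ll R^\ve x_u^{1/2},
\]
where we used $N\le2m_1$. This gives \eqref{saving} for the weighted count.

(Case IV) \emph{$M=\SO(2u)\times\Sp(2r)$ and $\Psi$ has type $C_r$.} Here $u$ is even, so the Gram matrix of the split form has determinant $1$. Its product with $\gamma_0-\gamma_0^{-1}$ is alternating. Hence
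\[
\det(\gamma_0-\gamma_0^{-1})=\prod_yy(4-y)=s_u(s_u+c),\qquad c=\sum_{j=0}^{u-1}(-1)^j4^{u-j}s_j,
\]
is a square in $\Q$, where $s_0=1$. Fix $s_1,\dots,s_{u-1}$. Then $(Bc)^2$ is the difference of $(2Bs_u+Bc)^2$ and the square of an integer. If $c\ne0$, the divisor bound leaves $O(R^\ve)$ choices of $s_u$. If $c=0$, then $s_{u-1}$ is determined by $s_1,\dots,s_{u-2}$, and we save the factor $x_{u-1}\gg x_u^{1/2}$. In both cases \eqref{saving} holds.

(Case V) \emph{$u=1$ and $\Psi$ has type $A_{n-1}$.} By \eqref{support}, $B^n|R_n$. Put $\vartheta=2/(n^2+n)$. Since $R_j\ge R_n^{j/n}$, we have $B\le R^\vartheta$. There are $O(B/N^2)$ choices of $y$, so the bound is
\[
R^\vartheta N^{-2-n(n+1)/2}\Delta^{-2}\le R^\vartheta N^{-n-2n^2\vartheta}\Delta^{-1-(2n-2)\vartheta}\asymp F^{\vartheta-1}(R/V)^\vartheta.
\]
The inequality holds because $n+4n/(n+1)\le2+n(n+1)/2$ and $(2n-2)\vartheta\le1$ for $n\ge2$. The right side is at most $F^{-1}+R/V$.

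By \eqref{Z} and \eqref{hol}, this proves Theorem \ref{main2}. \qed

\section{The weights with $k_n=n+1$; proofs of Theorem \ref{main3} and Corollary \ref{vst}}

Let $\pi$ contribute to \eqref{spec}. Then $\pi_\infty$ has infinitesimal character $\ul$. By \cite[Theorem 1.5.2]{A3}, $\pi$ belongs to the packet of a parameter $\psi=\boxplus_i\pi_i[d_i]$. Its restriction to Arthur's $\mathrm{SL}_2$ gives a partition of $2n+1$. Let $\nu=(\nu_1\ge\dots\ge\nu_n\ge0)$ be half of the corresponding dominant cocharacter. It determines the partition. We use two known facts.

First, the $\pi_i$ are self-dual and, up to twist, regular algebraic. So they are tempered at unramified primes \cite{Cl,Ca}. A spherical member of a local packet has the Satake parameter prescribed by $\psi$ \cite[Lemma 4.1.1]{Ta}. Hence, for $p\nmid N$, the Satake parameter $x$ of $\pi_p$ may be ordered so that
\begin{equation}\label{size}
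|x_i|=p^{\nu_i}.
\end{equation}

Second, by \cite{AMR}, $\pi_\infty$ is a module $A_{\mathfrak q}(\lambda)$ in an Adams--Johnson packet. Its Levi subgroup is $L=\prod_i\mathrm U(a_i,b_i)\times\Sp(2j,\R)$, and the partition consists of $2j+1$ and two copies of each $a_i+b_i$. In particular $j=j_\nu$ is determined by $\nu$. By the character formula of \cite{AJ}, $\tr\pi_\infty(f_\uk)$ vanishes unless $\mathfrak q$ contains a Borel subalgebra defining $\sigma_\uk$. In that case it equals $(-1)^{q(L)}$, where $2q(L)$ is the dimension of the symmetric space of $L$. The short simple roots of such a Borel subalgebra are compact, so the unitary factors of $L$ are compact. It follows that
\begin{equation}\label{sign}
\tr\pi_\infty(f_\uk)=(-1)^{j_\nu(j_\nu+1)/2},\qquad\text{and}\qquad\pi_\infty\simeq\sigma_\uk\iff j_\nu=0.
\end{equation}

Let $\mathfrak m_\nu$ be the sum of $m(\pi)\dim\pi_f^{K(N)}$ over the contributing $\pi$ of type $\nu$. Put
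\[
\theta_\nu=\max_{\lambda\ne0\text{ dominant}}\frac{\la\nu,\lambda\ra}{\la\rho,\lambda\ra}\in[0,1].
\]
We need a bound of Sarnak--Xue type. The proof adapts the method of \cite{SX} to a signed sum. This is possible because the sign in \eqref{sign} depends only on $\nu$.

\begin{lem}\label{SXlem}
We have $\mathfrak m_\nu\ll V^{1-\theta_\nu+\ve}$.
\end{lem}
\begin{proof}
We may assume that $V$ is large. Fix $\nu_0$ and $\ve$. Choose a dominant cocharacter $\lambda_0\ne0$ such that the integers $b_\nu=2\la\nu,\lambda_0\ra$ are distinct and $b_{\nu_0}\ge(\theta_{\nu_0}-\ve)b$, where $b=2\la\rho,\lambda_0\ra$. Let $p\ll\log V$ be the least prime not dividing $N$. Let $\kappa_0$ be the largest integer with $p^{\kappa_0b}\le V$. For $0\le\kappa\le\kappa_0$, put
\[
P_\kappa(x)=\sum_{i=\kappa+1}^{\kappa+|W|}\Bigl(\sum_{w\in W}x^{iw\lambda_0}\Bigr)^2.
\]
This is bounded on $(S^1)^n$. As in Lemma \ref{satake}, it is the Satake transform of a function $g_\kappa=\sum c_\lambda1_\lambda^G$ with $c_\lambda\ll p^{-\la\rho,\lambda\ra}$. There are at most $(\log V)^{O(1)}$ terms, and $p^{\la\rho,\lambda\ra}\le V(\log V)^{O(1)}$ in each. So \eqref{ES}, which we proved for $\cI_N/V$, gives
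\begin{equation}\label{amp}
\cI_N(g_\kappa)\ll V^{1+\ve}.
\end{equation}

At the Satake parameter of a unitary representation the inner sums in $P_\kappa$ are real, because $-1\in W$. Tur\'an's second main theorem \cite[Chapter 5]{Mo} states that, for complex numbers $z_1,\dots,z_m$ of maximal modulus one,
\[
\max_{\kappa<i\le\kappa+m}|z_1^i+\dots+z_m^i|\gg_m(\kappa+m)^{-m}.
\]
By \eqref{size}, $P_\kappa(x)p^{-\kappa b_\nu}$ therefore lies between $(\log V)^{-C}$ and $(\log V)^C$ on representations of type $\nu$, for a constant $C$. By \eqref{sign}, the modulus of the contribution of type $\nu$ to $\cI_N(g_\kappa)$ is $\mathfrak m_\nu p^{\kappa b_\nu}$, up to a factor in the same interval.

For two types that occur, the ratio of the numbers $\mathfrak m_\nu p^{\kappa b_\nu}$ is multiplied by a fixed non-trivial power of $p$ when $\kappa$ increases by one. It lies between $(\log V)^{-2C-1}$ and $(\log V)^{2C+1}$ for only $O(1+\log\log V/\log p)$ values of $\kappa$. So there is $\kappa\le\kappa_0$, with $p^{\kappa_0-\kappa}\le(\log V)^{O(1)}$, which avoids these values for all pairs of types. For this $\kappa$, one type dominates the sum of all the others. Then \eqref{amp} gives $\max_\nu\mathfrak m_\nu p^{\kappa b_\nu}\ll V^{1+2\ve}$. Since $p^{\kappa b_{\nu_0}}\gg V^{\theta_{\nu_0}-2\ve}$, the lemma follows.
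\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
A discrete automorphic representation with tempered real component is cuspidal \cite{Wal}. So by \eqref{sign}, the types with $j_\nu=0$ contribute exactly $\Tr(T_h|S_\uk(\Gamma(N)))$ to \eqref{spec}. For the other types $\nu_1\ge1$, and hence $\theta_\nu\ge1/n$.

The Laurent polynomial $\widehat{1_\lambda^G}$ has non-negative coefficients, and its exponents lie in the convex hull of $W\lambda$. By \eqref{size} and the proof of Lemma \ref{satake}, $\widehat h_\um(\pi)\ll R^{1+\theta_\nu+\ve}$ for $\pi$ of type $\nu$. By Lemma \ref{SXlem}, a type with $j_\nu\ge1$ contributes to $\cI_N(h_\um)/V$ at most
\[
O\bigl(R^{1+\ve}V^\ve(R/V)^{\theta_\nu}\bigr)=O\bigl(R^{1+\ve}V^\ve((R/V)^{1/n}+R/V)\bigr).
\]
This is the additional error in Theorem \ref{main2}. In the setting of Theorem \ref{main1} we have $R\le D^{n(n+1)/2}\ll V$. Summing over $\um$ gives $O(D^{(n+1)^2/2}V^{-1/n+\ve})$.
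\end{proof}

\begin{proof}[Proof of Corollary \ref{vst}]
Along the sequence, $N^n\Delta$ and $V$ tend to infinity. By Theorems \ref{main2} and \ref{main3}, $\widehat\mu_{\uk,N}(\widehat h)\to h(1)$ for every spherical $h$ at $p$. In particular $\dim S_\uk(\Gamma(N))\sim V$. The Satake parameters of unitary spherical representations form a compact set. On it the functions $\widehat h$ form an algebra that contains the constants, separates points and is closed under complex conjugation. The Stone--Weierstrass theorem completes the proof.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AJ} J. Adams and J. Johnson, \emph{Endoscopic groups and packets of non-tempered representations}, Compositio Math. 64 (1987).
\bibitem{AMR} N. Arancibia, C. M{\oe}glin and D. Renard, \emph{Paquets d'Arthur des groupes classiques et unitaires}, Ann. Fac. Sci. Toulouse Math. 27 (2018).
\bibitem{A1} J. Arthur, \emph{The $L^2$-Lefschetz numbers of Hecke operators}, Invent. Math. 97 (1989).
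\bibitem{A2} J. Arthur, \emph{A stable trace formula III}, Ann. of Math. 158 (2003).
\bibitem{A3} J. Arthur, \emph{The endoscopic classification of representations}, AMS Colloq. Publ. 61, 2013.
\bibitem{AGIKMS} H. Atobe, W. T. Gan, A. Ichino, T. Kaletha, A. M\'inguez and S. W. Shin, \emph{Local intertwining relations and co-tempered $A$-parameters of classical groups}, arXiv:2410.13504.
\bibitem{Ca} A. Caraiani, \emph{Local-global compatibility and the action of monodromy on nearby cycles}, Duke Math. J. 161 (2012).
\bibitem{CL} P.-H. Chaudouard and G. Laumon, \emph{Le lemme fondamental pond\'er\'e II}, Ann. of Math. 176 (2012).
\bibitem{CC} G. Chenevier and L. Clozel, \emph{Corps de nombres peu ramifi\'es et formes automorphes autoduales}, J. Amer. Math. Soc. 22 (2009).
\bibitem{Cl} L. Clozel, \emph{Purity reigns supreme}, Int. Math. Res. Not. (2013).
\bibitem{CDF} J. B. Conrey, W. Duke and D. W. Farmer, \emph{The distribution of the eigenvalues of Hecke operators}, Acta Arith. 78 (1997).
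\bibitem{Da} R. Dalal, \emph{Sato--Tate equidistribution for families of automorphic representations through the stable trace formula}, Algebra Number Theory 16 (2022).
\bibitem{Fe} A. Ferrari, \emph{Th\'eor\`eme de l'indice et formule des traces}, Manuscripta Math. 124 (2007).
\bibitem{Ha} T. C. Hales, \emph{On the fundamental lemma for standard endoscopy: reduction to unit elements}, Canad. J. Math. 47 (1995).
\bibitem{HD} C. Halleck-Dub\'e, \emph{The weighted fundamental lemma for non-split groups}, arXiv:2611.26750.
\bibitem{KWY1} H. H. Kim, S. Wakatsuki and T. Yamauchi, \emph{An equidistribution theorem for holomorphic Siegel modular forms for $GSp_4$ and its applications}, J. Inst. Math. Jussieu 19 (2020).
\bibitem{KWY} H. H. Kim, S. Wakatsuki and T. Yamauchi, \emph{Equidistribution theorems for holomorphic Siegel cusp forms of general degree: the level aspect}, Algebra Number Theory 18 (2024); arXiv:2106.07811.
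\bibitem{KWY2} H. H. Kim, S. Wakatsuki and T. Yamauchi, \emph{Central limit theorem for Hecke eigenvalues}, arXiv:2501.12704.
\bibitem{Ko} R. Kottwitz, \emph{Stable trace formula: elliptic singular terms}, Math. Ann. 275 (1986).
\bibitem{Mac} I. G. Macdonald, \emph{Spherical functions on a group of $p$-adic type}, Ramanujan Institute, Madras, 1971.
\bibitem{Mc} P. J. McNamara, \emph{Metaplectic Whittaker functions and crystal bases}, Duke Math. J. 156 (2011).
\bibitem{Mi} J. Milnor, \emph{On isometries of inner product spaces}, Invent. Math. 8 (1969).
\bibitem{Mo} H. L. Montgomery, \emph{Ten lectures on the interface between analytic number theory and harmonic analysis}, CBMS 84, 1994.
\bibitem{Ngo} B. C. Ng\^o, \emph{Le lemme fondamental pour les alg\`ebres de Lie}, Publ. Math. IH\'ES 111 (2010).
\bibitem{Oe} J. Oesterl\'e, \emph{R\'eduction modulo $p^n$ des sous-ensembles analytiques ferm\'es de $\Z_p^N$}, Invent. Math. 66 (1982).
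\bibitem{SX} P. Sarnak and X. Xue, \emph{Bounds for multiplicities of automorphic representations}, Duke Math. J. 64 (1991).
\bibitem{Se} J.-P. Serre, \emph{R\'epartition asymptotique des valeurs propres de l'op\'erateur de Hecke $T_p$}, J. Amer. Math. Soc. 10 (1997).
\bibitem{Sh} D. Shelstad, \emph{Tempered endoscopy for real groups III: inversion of transfer and $L$-packet structure}, Represent. Theory 12 (2008).
\bibitem{Shin} S. W. Shin, \emph{Automorphic Plancherel density theorem}, Israel J. Math. 192 (2012).
\bibitem{ST} S. W. Shin and N. Templier, \emph{Sato--Tate theorem for families and low-lying zeros of automorphic $L$-functions}, with appendices by R. Kottwitz and by R. Cluckers, J. Gordon and I. Halupczok, Invent. Math. 203 (2016).
\bibitem{Ta} O. Ta\"ibi, \emph{Dimensions of spaces of level one automorphic forms for split classical groups using the trace formula}, Ann. Sci. \'Ec. Norm. Sup\'er. 50 (2017).
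\bibitem{Wak} S. Wakatsuki, \emph{The dimensions of spaces of Siegel cusp forms of general degree}, Adv. Math. 340 (2018).
\bibitem{W1} J.-L. Waldspurger, \emph{Le lemme fondamental implique le transfert}, Compositio Math. 105 (1997).
\bibitem{W2} J.-L. Waldspurger, \emph{Les facteurs de transfert pour les groupes classiques: un formulaire}, Manuscripta Math. 133 (2010).
\bibitem{Wal} N. Wallach, \emph{On the constant term of a square integrable automorphic form}, in Operator algebras and group representations II, Pitman, 1984.
\end{thebibliography}

\end{document}
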